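\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathsf{Hil}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ord}{ord}

\begin{document}

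\title[Local-global principle for zero-cycles: a short proof]
{A short proof of the local-global principle for zero-cycles on fibrations over projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Keywords}: zero-cycle of degree $1$, Hasse principle, weak approximation,
Brauer--Manin obstruction, fibration method}
\thanks{\textit{AMS classification}: 14G25 (14G12, 14C25, 14F22)}

\maketitle

{\small
\textsc{Abstract.}
We give a short proof of Liang's theorems on the Brauer--Manin obstruction for zero-cycles of
degree $1$ on varieties fibred over projective space. We choose a closed point of the base which,
outside a finite set of places, meets the degenerate fibres only at totally split primes. At these
primes Tsen's theorem supplies local points on which the relevant Brauer classes vanish, so no
local point has to be corrected afterwards.

\medskip
\textsc{Résumé.}
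Nous donnons une preuve courte des théorèmes de Liang sur l'obstruction de Brauer--Manin pour les
zéro-cycles de degré $1$ dans une fibration au-dessus de l'espace projectif. Elle repose sur le
théorème de Tsen et sur l'approximation forte hors des places totalement décomposées.\par}

\tableofcontents

\section*{Introduction}

Consider a smooth, projective, geometrically integral variety $X$ over a number field $k$.
Colliot-Thélène \cite{CT95} conjectured that the Brauer group of $X$ accounts for every failure of
the Hasse principle and of weak approximation for zero-cycles of degree $1$. When $X$ is fibred over
a simple base, one tries to deduce this from the same property of the fibres. Two lines of work
bear on the present paper.

\begin{itemize}
\item[-] For rational points, Harari \cite{Ha94,Ha97,Ha07} showed how to do this when the fibres
are geometrically integral or when there is a rational section. The fibres are allowed to have a
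Brauer--Manin obstruction of their own.
\item[-] For zero-cycles, fibres without such an obstruction were treated by Salberger \cite{Sa},
and then by Colliot-Thélène, Skorobogatov and Swinnerton-Dyer \cite{CTSD,CTSSD}. Liang \cite{Li}
carried Harari's method over to zero-cycles. Harpaz and Wittenberg \cite{HW} later proved a general
fibration theorem, for completed Chow groups and over curves of any genus. See also
\cite[Chapter 15]{CTS}.
\end{itemize}

Our aim is a short common proof of the three main theorems of \cite{Li}. In their statements,
$\pi:X\to Y$ is a dominant $k$-morphism with geometrically integral generic fibre, such that
$\Br(X_{\bar\eta})$ is finite and $\Pic(X_{\bar\eta})$ is torsion-free. The set $\Hil$ is a
generalised Hilbert subset of $Y$, for instance the set of closed points of a dense open subset.

\begin{thmA}[{\cite[Théorèmes 2.5, 3.1]{Li}}]
Let $Y$ be a product of projective spaces. Suppose that
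\begin{itemize}
\item[-] the fibre over each point of codimension $1$ has a geometrically integral component of
multiplicity $1$;
\item[-] for each $\theta\in\Hil$, the Brauer--Manin obstruction is the only one to the Hasse
principle (resp.\ weak approximation) on $X_\theta$, for rational points or for zero-cycles of
degree $1$.
\end{itemize}
Then it is the only one to the Hasse principle (resp.\ weak approximation) for zero-cycles of
degree $1$ on $X$.
\end{thmA}

\begin{thmB}[{\cite[Théorèmes 2.6, 3.3]{Li}}]
Let $Y$ be $k$-rational. Suppose that
\begin{itemize}
\item[-] $X_\eta$ has a zero-cycle of degree $1$;
\item[-] for each $\theta\in\Hil$, the Brauer--Manin obstruction is the only one to weak
approximation for zero-cycles of degree $1$ on $X_\theta$.
\end{itemize}
Then it is the only one to weak approximation for zero-cycles of degree $1$ on $X$.
\end{thmB}

\begin{thmC}[{\cite[Théorème 3.5]{Li}}]
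Let $Y=\P^n$. Suppose that
\begin{itemize}
\item[-] the fibre over each point $y$ of codimension $1$ has a component of multiplicity $1$ whose
field of constants is abelian over $k(y)$;
\item[-] for each $\theta\in\Hil$, the fibre $X_\theta$ satisfies the Hasse principle (resp.\ weak
approximation), for rational points or for zero-cycles of degree $1$.
\end{itemize}
Then the Brauer--Manin obstruction is the only one to the Hasse principle (resp.\ weak
approximation) for zero-cycles of degree $1$ on $X$.
\end{thmC}

In each conclusion, weak approximation improves to strong approximation if the degree map on
$\CH_0(X_{k_v})$ is injective for almost all $v$, in particular if $X_\eta$ is rationally connected.

\begin{corD}[Corollary \ref{cor:SB}]
On a bundle of Severi--Brauer varieties or of Châtelet surfaces over $\P^n$, the Brauer--Manin
obstruction is the only one to the Hasse principle and to strong approximation for zero-cycles of
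degree $1$.
\end{corD}

Over $\P^1$, the task is to find a closed point $\theta$ such that $X_\theta$ has local points
orthogonal to a finite group $B$ of Brauer classes. These classes may ramify along some fibres, and
the difficulty lies at the unpredictable primes where $\theta$ meets a degenerate or ramified fibre.
The treatment in \cite[Proposition 2.3]{Li}, \cite[\S5]{HW} and \cite[\S4]{HWW} follows Harari. One
expresses the invariants at these primes through residues and Frobenius elements, shows by
reciprocity that their sum lies in a certain subgroup, and cancels it by the geometric Chebotarev
theorem at auxiliary places reserved for the purpose.

In the proof below, each of these invariants is zero. This results from two independent facts.
\begin{itemize}
\item[-] There is a number field $L$ such that, at almost every prime split in $L$, \emph{every}
smooth fibre has a local point, or a local zero-cycle of degree $1$, on which $B$ vanishes
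(Lemma \ref{lem:local}).
\item[-] One can choose $\theta$ so that all the unpredictable primes split in $L$
(Proposition \ref{prop:theta}).
\end{itemize}
The residue formula, the geometric Chebotarev theorem, the auxiliary places and the correction step
all disappear, and the three theorems no longer need separate arguments. Nor do we need the duality
theorem for $\Pic_+$ or the strong approximation off a subset of codimension $2$ used in \cite{HW}.

What is new is the proof and not the statements, and several of its ideas are borrowed. Prescribing
the minimal polynomial of $\theta$ modulo a fixed polynomial is Salberger's device. The reduction to
effective cycles is as in \cite{CTSSD,Li}, and the pencil that places $\theta$ in $\Hil$ is as in
\cite{Li}. Forcing the bad primes to split in a possibly non-abelian field is the idea of \cite{HW}.
Tsen's theorem is used in \cite{Ha94,Li} at the split places where $\theta$ meets infinity; here it
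is applied along curves through all the bad fibres. Lemma \ref{lem:Gm} is an instance of almost
strong approximation for tori \cite{PR,RT,CW}.

Section \ref{s1} states the results we quote, all of which \cite{Li} also relies on.
Section \ref{s2} treats $\P^1$; the new argument is \S\S\ref{ss:local}--\ref{ss:thm}.
Section \ref{s3} passes to higher dimension and deduces Theorems A, B and C, and Section \ref{s4}
gives Corollary D. For completeness we also prove Harari's formal lemma and his specialisation
theorem in the forms we need.

\section{Notation and reminders}\label{s1}

We write $\Omega$ for the set of places of the number field $k$, and $X_v=X\times_kk_v$. A variety
is \emph{nice} if it is smooth, projective and geometrically integral. A \emph{fibration} is a
dominant morphism $\pi:X\to Y$ with $X$ nice and with geometrically integral generic fibre. We put
$X_U=\pi^{-1}(U)$.

For a $k$-variety $V$, a class $b\in\Br(V)$ and a zero-cycle $z$ on $V_v$, let
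$\langle b,z\rangle_v\in\Q/\Z$ be the invariant of the corestriction of $b(z)$. If $A$ is an étale
$k_v$-algebra of degree $d$, a point $x\in V(A)$ defines an effective zero-cycle of degree $d$ on
$V_v$, again written $x$. Every effective zero-cycle arises in this way.

Let $Y$ be an integral variety, $U\subset Y$ a dense open subset and $W\to U$ a finite étale cover
with $W$ integral. The closed points of $U$ with connected fibre form a \emph{generalised Hilbert
subset} of $Y$. The intersection of two such subsets contains a third, defined by a cover dominating
both. We use Hilbert's irreducibility theorem in the following form (\cite[Theorem 1.3]{Ek},
\cite{Mo}). Let $S\subset\Omega$ be finite and contain the archimedean places, and let
$v_0\notin S$. Then every generalised Hilbert subset of $\A^1_k$ contains elements of $k$ that are
integral outside $S\cup\{v_0\}$ and arbitrarily close to $0$ at the places of $S$.

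\subsection{Approximation for zero-cycles}\label{ss:approx}

Let $X$ be nice. The Brauer--Manin obstruction is \emph{the only one to weak approximation for
zero-cycles of degree $1$} on $X$ if the following holds. For every family $\{z_v\}_{v\in\Omega}$ of
local zero-cycles of degree $1$ orthogonal to $\Br(X)$, every integer $q\geq1$ and every finite
$S_0\subset\Omega$, some zero-cycle of degree $1$ on $X$ has the same class as $z_v$ in
$\CH_0(X_v)/q$ for all $v\in S_0$. Taking $S_0=\emptyset$, resp.\ $S_0=\Omega$, defines the
corresponding property for the \emph{Hasse principle}, resp.\ \emph{strong approximation}. These
properties are birational invariants of nice varieties, since $\Br$ and $\CH_0$ are
\cite[Remarques 1.1(vi)]{Wi}.

For a smooth projective variety $V$ over a local field $F$ of characteristic $0$, the map
$V(F)\to\CH_0(V)/q$ is locally constant \cite[Lemme 1.8]{Wi}. So is the evaluation of a Brauer class
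defined on an open subset of $V$. We refer to these two facts as \emph{local constancy}.

If $\deg:\CH_0(X_v)\to\Z$ is injective for almost all $v$, the property for weak approximation
implies that for strong approximation: take $S_0$ to contain the exceptional places. This
injectivity holds when $X$ is rationally connected \cite[Theorem 5]{KS}, hence when $X$ is fibred
over a rational variety with rationally connected generic fibre \cite[Corollary 1.3]{GHS}. From now
on we therefore consider only the Hasse principle and weak approximation.

\subsection{Conditions on the fibres}

For a nice variety $V$ over a field of characteristic $0$, consider the condition
\begin{itemize}
\item[(G)] $\Pic(\bar V)$ is torsion-free and $\Br(\bar V)$ is finite.
\end{itemize}
By Kummer theory and Hodge theory, it amounts to $H^1(\bar V,\Q/\Z)=0$ and
$H^2(V,\mathcal O_V)=0$. It thus passes from the generic fibre of a smooth projective family to all
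fibres. It implies that $\Pic(\bar V)$ is free of finite rank.

For a fibration $X\to Y$ with $Y$ smooth, consider the conditions
\begin{itemize}
\item[(M)] for each $y\in Y$ of codimension $1$, the multiplicities of the components of $X_y$ have
greatest common divisor $1$;
\item[(M$_1$)] for each such $y$, one of these multiplicities equals $1$.
\end{itemize}

\subsection{The formal lemma}

The next lemma is Harari's, in the version for zero-cycles of \cite[Lemma 4.5]{CTSSD}. It follows
from \cite[Théorème 2.1.1]{Ha94}: if $X$ is nice, $X^\circ\subset X$ is dense open and
$\gamma\in\Br(X^\circ)\setminus\Br(X)$, then $\gamma$ takes a nonzero value on $X^\circ(k_v)$ for
infinitely many $v$.

\begin{lem}\label{lem:formal}
Let $X$ be nice, $X^\circ\subset X$ dense open, and $\Gamma\subset\Br(X^\circ)$ a finite subgroup.
Let $\{z_v\}$ be a family of zero-cycles of degree $1$ orthogonal to $\Br(X)$, and let
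$S_0\subset\Omega$ be finite. There are a finite set $S\supset S_0$ and zero-cycles $z'_v$ of degree
$1$ on $X^\circ_v$, for $v\in S$, such that $z'_v=z_v$ in $\CH_0(X_v)$ for $v\in S_0$ and
$\sum_{v\in S}\langle\gamma,z'_v\rangle_v=0$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Put $\Gamma_0=\Gamma\cap\Br(X)$. Enlarge $S_0$ so that, for $v\notin S_0$, the group $\Gamma_0$ is
orthogonal to all zero-cycles on $X_v$, and $\Gamma$ vanishes at some point $a_v\in X^\circ(k_v)$
(an integral point of a model). For $v\in S_0$, let $z'_v$ be rationally equivalent to $z_v$ and
supported in $X^\circ_v$, by the moving lemma \cite[\S3]{CT05}. The character
$-\sum_{v\in S_0}\langle\,\cdot\,,z'_v\rangle_v$ of $\Gamma$ is trivial on $\Gamma_0$. By Harari's
theorem, the characters $\langle\,\cdot\,,x\rangle_v$ with $v\notin S_0$ and $x\in X^\circ(k_v)$
have common kernel $\Gamma_0$. Our character is therefore a finite sum
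$\sum_i\langle\,\cdot\,,x_i\rangle_{v_i}$ of them. Take $S=S_0\cup\{v_i\}_i$, and
$z'_v=a_v+\sum_{v_i=v}(x_i-a_v)$ for $v\in S\setminus S_0$.
\end{proof}

\section{Fibrations over $\P^1$}\label{s2}

Let $\pi:X\to\P^1$ be a fibration over $k$. In this section $U$ denotes an open set
$\Spec k[T,1/P]$ over which $\pi$ is smooth, where $P\in k[T]$ is monic, separable and nonconstant.

\subsection{Specialisation maps}

The following result is due to Harari \cite{Ha94,Ha97}; compare \cite[Proposition 4.1]{HW}.

\begin{prop}\label{prop:sp}
Suppose that $X_\eta$ satisfies \textup{(G)}. For $U$ small enough, there is a finite subgroup
$B\subset\Br(X_U)$ which surjects onto $\Br(X_\theta)/\Br(k(\theta))$ for all $\theta$ in some
generalised Hilbert subset of $U$.
\end{prop}

\begin{proof}
Write $\mu=\Q/\Z(1)$. Let $V$ be a nice variety satisfying (G) over a field $E$ of characteristic
$0$, with absolute Galois group $G$. By Kummer theory, $M(V)=H^2(\bar V,\mu)$ is an extension of the
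finite group $\Br(\bar V)$ by $\Pic(\bar V)\otimes\Q/\Z$. So $G$ acts on it through a finite
quotient. The image of $\Pic(V)\otimes\Q/\Z$ in $M(V)^G$ is $\Pic(\bar V)^G\otimes\Q/\Z$, which has
finite index and is thus the maximal divisible subgroup. Call the finite quotient $Q(V)$. As
$H^1(\bar V,\mu)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\[\Br(E)\to H^2(V,\mu)\to M(V)^G\to H^3(E,\mu).\]
Since $\Br(V)=H^2(V,\mu)/(\Pic(V)\otimes\Q/\Z)$, we obtain an injection
$\Br(V)/\Br(E)\to Q(V)$, which is bijective if $H^3(E,\mu)=0$. This vanishing holds for $E=k(T)$,
by the Faddeev sequence and Tate's theorems that $H^3(k',\mu)=H^2(k',\Q/\Z)=0$ for every number
field $k'$.

Lift generators of $Q(X_\eta)$ to $H^2(X_\eta,\mu)$ and extend them to $H^2(X_U,\mu)$, for $U$ small
enough. Let $B$ be generated by their images in $\Br(X_U)$. By smooth and proper base change,
$R^2\pi_*\mu$ becomes constant on a connected finite Galois cover of $U$. If the fibre of this cover
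over $\theta$ is connected, specialisation identifies the Galois invariants of $M(X_\eta)$ and of
$M(X_\theta)$, and hence $Q(X_\eta)$ with $Q(X_\theta)$. Thus $B$ surjects onto $Q(X_\theta)$, and
so onto $\Br(X_\theta)/\Br(k(\theta))$.
\end{proof}

\subsection{Local points at which the Brauer classes vanish}\label{ss:local}

\begin{lem}\label{lem:local}
Assume \textup{(M)}, and let $B\subset\Br(X_U)$ be finite. There are a finite Galois extension $L/k$
splitting $P$ and a finite set $S_1\subset\Omega$, containing the archimedean places, with the
following property. Let $v\notin S_1$, let $F/k_v$ be a finite extension, and let $t\in U(F)$.
Suppose that
\begin{itemize}
\item[(i)] $t\in\mathcal O_F$ and $P(t)\in\mathcal O_F^*$, or
\item[(ii)] $v$ splits completely in $L$.
\end{itemize}
Then the $F$-variety $X_t$ has a zero-cycle of degree $1$ orthogonal to $B$. Under
\textup{(M$_1$)}, it can be taken to be an $F$-point.
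\end{lem}

\begin{proof}
(i) For $S_1$ large, $X_U\to U$ extends to a smooth morphism
$\mathcal X\to\Spec\mathcal O_{k,S_1}[T,1/P]$ with geometrically integral fibres, and $B$ extends to
$\mathcal X$. Enlarging $S_1$, the Lang--Weil estimate gives a rational point on every fibre over a
finite field. By Hensel's lemma, $t$ lifts to $\mathcal X(\mathcal O_F)$. The group $B$ vanishes at
this point, because $\Br(\mathcal O_F)=0$.

(ii) We first work over $\bar k$. Let $m$ be a root of $P$ or $\infty$, and put $\tau_m=T-m$ or
$\tau_m=1/T$ accordingly. Let $Z$ be a component of $X_m$, of multiplicity $e$. Take a smooth curve
in $X_{\bar k}$ transverse to $Z$ at a general point. On this curve, $\tau_m\circ\pi$ is a unit
times the $e$-th power of a local parameter. Adjoining an $e$-th root of the unit and shrinking, we
get a smooth connected curve $C$ with a point $c$, a morphism $\sigma:C\to X_{\bar k}$ and an étale
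morphism $\zeta:C\to\A^1$ such that
\[\tau_m\circ\pi\circ\sigma=\zeta^e,\qquad\zeta^{-1}(0)=\{c\},\qquad
\sigma(C\setminus\{c\})\subset X_U.\]
By Tsen's theorem, $\Br(C\setminus\{c\})=0$.

There are finitely many pairs $(m,Z)$. Choose a finite Galois extension $L/k$ over which all these
data are defined, and so large that $\sigma^*B$ already vanishes over $L$ on each curve
$C\setminus\{c\}$. Enlarge $S_1$ so that each $(C,c,\zeta)$ extends over the $S_1$-integers of $L$,
with $\zeta$ still étale.

Now let $v\notin S_1$ split completely in $L$, and embed $L$ in $k_v$. If $t$ does not satisfy (i),
then $\tau_m(t)$ lies in the maximal ideal of $\mathcal O_F$ for some $m$. Let $Z$ and $e$ be as
above, and consider the étale $F$-algebra
\[F'=F[\xi]/(\xi^e-\tau_m(t)).\]
In each factor of $F'$, the element $\xi$ is nonzero and of positive valuation. Hensel's lemma gives
a point $y\in(C\setminus\{c\})(F')$ with $\zeta(y)=\xi$. Then $\sigma(y)\in X_t(F')$, and $B$
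vanishes at $\sigma(y)$. So $X_t$ carries a zero-cycle of degree $e$ orthogonal to $B$, which is an
$F$-point if $e=1$. As $Z$ varies, the integers $e$ have greatest common divisor $1$.
\end{proof}

\subsection{Closed points that are integral away from the split primes}\label{ss:theta}

This subsection does not involve $X$. Fix a finite Galois extension $L/k$ splitting $P$. Fix also a
finite set $S\subset\Omega$, containing the archimedean places, outside which $P$ has integral
coefficients and unit discriminant. Let $\Sigma$ be the infinite set of places $v\notin S$ that
split completely in $L$. We write $(\chi,a)$ for the class of the cyclic algebra defined by a
character $\chi$ and an invertible element $a$.

\begin{lem}\label{lem:Gm}
Let $k\subset E\subset L$, and let $a_u\in E_u^*$ be given for the places $u$ of $E$ above $S$.
Suppose that $\sum_{u}\inv_u(\chi,a_u)=0$ for all $\chi\in\Hom(\Gal(L/E),\Q/\Z)$. Then there is
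$c\in E^*$, arbitrarily close to the $a_u$, which is a unit at every place not above $S\cup\Sigma$.
\end{lem}

\begin{proof}
Complete $(a_u)$ by $1$'s to an idèle $a\in I_E$. The hypothesis says that its Artin symbol in
$\Gal(L/E)^{\mathrm{ab}}$ is trivial. By the reciprocity law, $a\in E^*N_{L/E}(I_L)$.

Let $J\subset I_E$ be generated by $E^*$ and by the groups $E_u^*$ for $u$ above $\Sigma$. It is
enough to show that $a$ lies in the closure of $J$. By Pontryagin duality, we must show that every
continuous unitary character $\omega$ of $I_E$ trivial on $J$ is trivial at $a$.

The Hecke character $\psi=\omega\circ N_{L/E}$ of $L$ is trivial at all primes above $\Sigma$.
Almost all other primes of $L$ have residue degree at least $2$ over $k$. Hence the Euler product of
$L(s,\psi)/\zeta_L(s)$ converges absolutely for $\operatorname{Re}s>1/2$, and $L(s,\psi)$ has a pole
at $s=1$. By Hecke's theorem \cite[Chapter XV]{CF}, the $L$-function of a nontrivial unitary Hecke
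character is holomorphic at $s=1$. So $\psi=1$, and $\omega(a)=1$.
\end{proof}

\begin{prop}\label{prop:theta}
Let $d>\deg P$. For $v\in S$, let $f_v\in k_v[T]$ be monic of degree $d$ and prime to $P$. Suppose
that, for every root $m\in L$ of $P$ and every $\chi\in\Hom(\Gal(L/k(m)),\Q/\Z)$,
\begin{equation}\label{eq:rec}
\sum_{v\in S}\ \sum_{u\mid v}\inv_u(\chi,f_v(m))=0,
\end{equation}
where $u$ runs over places of $k(m)$. Then every generalised Hilbert subset $\Hil$ of $U$ contains a
point $\theta$ of degree $d$ such that
\begin{itemize}
\item[(1)] the minimal polynomial of $\theta$ is arbitrarily close to $f_v$ for $v\in S$;
\item[(2)] at every place of $k(\theta)$ not above $S\cup\Sigma$, the element $\theta$ is integral
and $P(\theta)$ is a unit.
\end{itemize}
\end{prop}

\begin{proof}
Let $R$ be the ring of elements of $k$ integral outside $S\cup\Sigma$. It is dense in
$\prod_{v\in S}k_v$, by strong approximation. The ring $R[T]/(P)$ is étale over $R$, so it is the
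integral closure of $R$ in $k[T]/(P)$.

Write $f_v=r_v+Ph_v$ with $\deg r_v<\deg P$. Lemma \ref{lem:Gm}, applied to each factor of
$k[T]/(P)$, gives $r\in R[T]$ of degree less than $\deg P$, close to the $r_v$ and invertible in
$R[T]/(P)$. Choose a monic $h\in R[T]$ of degree $d-\deg P$ close to the $h_v$, and put $f=r+Ph$.
For $\lambda\in R$ close to $0$ at $S$, the polynomial $f+\lambda P$ is monic, is close to the
$f_v$, and together with $P$ generates the unit ideal of $R[T]$. Its roots therefore satisfy (2).

It remains to choose $\lambda$. The map $-f/P:U\to\A^1$ is finite, and its fibre over $\lambda$ is
$\Spec k[T]/(f+\lambda P)$. Compose it with the cover defining $\Hil$. The result is a connected
finite étale cover of a dense open subset of $\A^1$. By Hilbert's theorem, with $v_0\in\Sigma$, it
has connected fibre over some $\lambda\in R$ close to $0$ at $S$. Then $f+\lambda P$ is irreducible
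and defines a point $\theta\in\Hil$.
\end{proof}

\subsection{The fibration theorem}\label{ss:thm}

\begin{thm}\label{thm:P1}
Let $\pi:X\to\P^1$ be a fibration satisfying \textup{(M)}, whose generic fibre satisfies
\textup{(G)}. Let $\Hil$ be a generalised Hilbert subset of $\P^1$. Suppose that, for each
$\theta\in\Hil$, the Brauer--Manin obstruction is the only one to the Hasse principle (resp.\ weak
approximation) on $X_\theta$, either for zero-cycles of degree $1$ or, if \textup{(M$_1$)} holds,
for rational points.

Then it is the only one to the Hasse principle (resp.\ weak approximation) for zero-cycles of degree
$1$ on $X$.
\end{thm}

\begin{proof}
Let $\{z_v\}$, $q$ and $S_0$ be as in \S\ref{ss:approx}, with $S_0=\emptyset$ for the Hasse
principle. Take $U$ and $B$ from Proposition \ref{prop:sp}, and shrink $\Hil$ into the Hilbert
subset given there. Take $L$ and $S_1$ from Lemma \ref{lem:local}, enlarging $S_1$ so that $P$ has
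integral coefficients and unit discriminant outside it. Let $\Gamma\subset\Br(X_U)$ be the finite
group generated by $B$ and by the classes
\[\alpha_{m,\chi}=\pi^*\cores_{k(m)/k}(\chi,m-T),\]
for $m$ and $\chi$ as in Proposition \ref{prop:theta}.

\medskip
\emph{Step 1: Effective local cycles.}
Lemma \ref{lem:formal} gives a finite set $S\supset S_0\cup S_1$ and cycles $z'_v$ of degree $1$ on
$(X_U)_v$, for $v\in S$. Fix a closed point $x_0\in X_U$, of degree $d_0$, and a positive multiple
$N$ of $q$ that kills $\Gamma$. Write $z'_v=z_v^+-z_v^-$ with $z_v^\pm$ effective. For $j$ large,
the cycles
\[z'_v+Nd_0\,z_v^-+N(j-\deg z_v^-)\,x_0\qquad(v\in S)\]
are effective, of common degree $d=1+Nd_0j>\deg P$. Represent them by points $x_v\in X_U(A_v)$, with
$A_v$ an étale $k_v$-algebra of degree $d$. We have
\begin{equation}\label{eq:x}
\sum_{v\in S}\langle\gamma,x_v\rangle_v=0\quad(\gamma\in\Gamma),\qquad\quad
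x_v=z_v\ \text{ in }\CH_0(X_v)/q\quad(v\in S_0).
\end{equation}
By local constancy, \eqref{eq:x} survives small changes of the $x_v$. The map
$\pi:X_U(A_v)\to A_v$ is open, as $\pi$ is smooth over $U$, and the generators of the $k_v$-algebra
$A_v$ are dense in $A_v$. So we may assume that $t_v=\pi(x_v)$ generates $A_v$. Let $f_v$ be its
characteristic polynomial. It is separable and prime to $P$.

\medskip
\emph{Step 2: The closed point.}
The norm of $m-t_v$ from $k(m)\otimes_kA_v$ to $k(m)\otimes_kk_v$ is $f_v(m)$. By the projection
formula,
\[\langle\alpha_{m,\chi},x_v\rangle_v=\sum_{u\mid v}\inv_u(\chi,f_v(m)).\]
Thus \eqref{eq:x} implies \eqref{eq:rec}. Let $\theta\in\Hil$ be given by
Proposition \ref{prop:theta}.

For $v\in S$, the minimal polynomial of $\theta$ has a root $t'_v\in A_v$ close to $t_v$, by the
implicit function theorem. This root still generates $A_v$, so $\theta\mapsto t'_v$ identifies
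$k(\theta)\otimes_kk_v$ with $A_v$. By openness, we may move $x_v$ slightly so that
$\pi(x_v)=t'_v$. Then $x_v$ is a collection of points $M_w\in X_\theta(k(\theta)_w)$, indexed by the
places $w\mid v$.

\medskip
\emph{Step 3: The fibre.}
Let $w$ be a place of $k(\theta)$ above some $v\notin S$. The point $\theta\in U(k(\theta)_w)$
satisfies condition (ii) of Lemma \ref{lem:local} if $v\in\Sigma$, and condition (i) otherwise. So
there is a zero-cycle $M_w$ of degree $1$ on $X_\theta\times_{k(\theta)}k(\theta)_w$ orthogonal to
$B$, and it is a point if (M$_1$) holds. For $b\in B$ we get
\[\sum_{w}\langle b,M_w\rangle_w=\sum_{v\in S}\langle b,x_v\rangle_v=0.\]
Since $B$ generates $\Br(X_\theta)$ modulo constants, $\{M_w\}$ is orthogonal to $\Br(X_\theta)$.

The hypothesis on $X_\theta$ now gives a zero-cycle $y$ of degree $1$ over $k(\theta)$ that has the
same class as $M_w$ modulo $q$ for all $w$ above $S_0$. (If the hypothesis concerns rational points,
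use local constancy.) On $X$, the cycle $y$ has degree $d$, and $y=x_v=z_v$ in $\CH_0(X_v)/q$ for
$v\in S_0$. The cycle $y-Nj\,x_0$ has degree $1$ and the same classes modulo $q$.
\end{proof}

\begin{rem}
The field $L$ depends only on $\pi$, $U$ and $B$. It is fixed, together with $\Gamma$, before the
formal lemma enlarges the set of places. One application of that lemma therefore gives both the
orthogonality to $B$ and the condition \eqref{eq:rec}.
\end{rem}

\section{Fibrations over $\P^n$}\label{s3}

As in \cite{Ha07,Li}, we argue by induction on the dimension of the base. The first lemma shows that
(G) is inherited by the intermediate fibres.

\begin{lem}\label{lem:G}
Let $E$ be algebraically closed of characteristic $0$. Let $\pi:X\to Y=(\P^1_E)^r$ be a fibration
satisfying \textup{(M)}, whose generic fibre satisfies \textup{(G)}. Then $X$ satisfies
\textup{(G)}.
\end{lem}

\begin{proof}
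Put $K=E(Y)$. Let $D$ be a divisor on $X$ with $qD=\operatorname{div}(g)$ for some $q\geq1$. The
group $\Pic(X_\eta)\subset\Pic(X_{\bar\eta})$ is torsion-free, so we may assume that $D$ does not
meet $X_\eta$. Then $g\in K^*$. For each prime divisor $\Delta$ of $Y$, the integer $q$ divides
$e\cdot\ord_\Delta(g)$ for every multiplicity $e$ of the fibre over the generic point of $\Delta$.
By (M), it divides $\ord_\Delta(g)$. As $\Pic(Y)$ is torsion-free, $g$ is a $q$-th power in $K$, and
$D$ is principal.

The group $\Br(X_\eta)/\Br(K)$ is finite, because $H^1(K,\Pic X_{\bar\eta})$ and
$\Br(X_{\bar\eta})$ are. It remains to show that only finitely many $\alpha\in\Br(K)$ have
$\pi^*\alpha\in\Br(X)$. For such an $\alpha$, and a component $Z$ of multiplicity $e$ dominating
$\Delta$, the multiple $e\,\partial_\Delta\alpha$ of the residue lies in the kernel of
\[H^1(E(\Delta),\Q/\Z)\to H^1(E(Z),\Q/\Z).\]
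This kernel is finite. It is zero when the fibre is geometrically integral, hence for almost all
$\Delta$. By (M), $\partial_\Delta\alpha$ lies in the sum of these kernels over the components $Z$.
Since $\Br(Y)=0$, the class $\alpha$ is determined by its residues, and the finiteness follows.
\end{proof}

\begin{thm}\label{thm:Pn}
Theorem \ref{thm:P1} remains true when $\P^1$ is replaced by a product $Y$ of projective spaces.
\end{thm}

\begin{proof}
Let $n=\dim Y$, and let $U\subset Y$ be a dense open subset over which $\pi$ is smooth.

\medskip
\emph{Step 1: Reduction to $Y=(\P^1)^n$.}
The birational map $\varphi:(\P^1)^n\dashrightarrow Y$ extending the identity of $\A^n$ is defined
at the generic points of the $n$ divisors at infinity. After composing it with a general element of
the product of projective linear groups acting on $Y$, we may assume that it sends these points into
$U$. The open set $Y'=\A^n\cup\varphi^{-1}(U)$ contains all points of codimension $1$. The variety
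$X\times_YY'$ is smooth and birational to $X$, and by Hironaka's theorem it extends to a fibration
$X'\to(\P^1)^n$. The fibres of $X'$ over $\A^n$ are fibres of $\pi$, and those over the generic
points at infinity are smooth. So $X'$ satisfies the hypotheses, and the conclusion is a birational
invariant.

\medskip
\emph{Step 2: Induction.}
Let $Y=(\P^1)^n$ with $n\geq2$, and assume the theorem in dimension $n-1$ over all number fields.
Let $p:X\to\P^1$ be the composite of $\pi$ with the first projection. It is a fibration. It
satisfies (M), since the multiplicities of the fibre of $\pi$ over the generic point of the divisor
$Y_t=\{t\}\times(\P^1)^{n-1}$ occur among those of $X_t=p^{-1}(t)$.

The multiplicities of the components of $X_y$ depend constructibly on $y\in Y$ \cite[\S9.8]{EGA}.
Hence the points $y$ at which the requirement in (M), resp.\ (M$_1$) when this is assumed, fails lie
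in a closed subset of codimension at least $2$. For all but finitely many $t\in\P^1$, the generic
point included, this subset meets $Y_t$ in codimension at least $2$, the variety $X_t$ is nice, and
$Y_t$ meets $U$. For these $t$, the morphism $X_t\to Y_t$ is a fibration satisfying (M), resp.\
(M$_1$), and its generic fibre satisfies (G). Taking $t$ generic, Lemma \ref{lem:G} shows that the
generic fibre of $p$ satisfies (G).

Let $W$ be the cover defining $\Hil$. Factor $W\to\P^1$ through the finite cover $C\to\P^1$ that
corresponds to the algebraic closure of $k(\P^1)$ in $k(W)$. Almost all fibres of $W\to C$ are
geometrically integral. So $C$ defines a generalised Hilbert subset $\Hil_1$ of $\P^1$ such that,
for $t\in\Hil_1$, the previous paragraph applies and $W_t$ is integral. Then $\Hil\cap Y_t$ is a
generalised Hilbert subset of $Y_t$. By induction, the conclusion of the theorem holds for $X_t$ for
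all $t\in\Hil_1$. Theorem \ref{thm:P1}, applied to $p$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems A, B and C]
In Theorems A and C, condition (M$_1$) holds, and Theorem \ref{thm:Pn} applies directly.

For Theorem B, replace $\pi$ by a fibration over $\P^n$ that has the same fibres over a dense open
subset. Let $y\in\P^n$ have codimension $1$. Close up a closed point of $X_\eta$ over the local ring
at $y$ and intersect with $X_y$. This shows that its degree is an integral combination of the
multiplicities of $X_y$. As $X_\eta$ has a zero-cycle of degree $1$, condition (M) holds, and
Theorem \ref{thm:Pn} applies again.

The assertions on strong approximation follow from \S\ref{ss:approx}.
\end{proof}

\section{Some applications}\label{s4}

\noindent\textbf{Bundles of Severi--Brauer varieties and of Châtelet surfaces}

\begin{cor}\label{cor:SB}
Let $X$ be a nice variety birational to the total space of a fibration over $\P^n$ whose generic
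fibre is a Severi--Brauer variety or a Châtelet surface. Then the Brauer--Manin obstruction is the
only one to the Hasse principle and to strong approximation for zero-cycles of degree $1$ on $X$.
\end{cor}

\begin{proof}
As observed in \cite[\S4]{Li}, a bundle of Châtelet surfaces $y^2-az^2=g(x)$ over $\P^n$ is
birational to a conic bundle over $\P^{n+1}$. We may therefore assume that $X\to\P^n$ has a
Severi--Brauer variety as generic fibre. This fibre is rationally connected and satisfies (G). At a
point of codimension $1$ with residue field $\kappa$, it acquires a point over $\bar\kappa((t))$,
whose Brauer group is trivial. This point extends to a section of a regular scheme over
$\bar\kappa[[t]]$, which meets a component of multiplicity $1$. So (M$_1$) holds. The fibres over a
dense open subset are Severi--Brauer varieties, and they satisfy the Hasse principle and weak
approximation. We conclude by Theorem \ref{thm:Pn} and \S\ref{ss:approx}.
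\end{proof}

\end{document}
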